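\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Optimal lower bounds for Coulomb energy]{Optimal lower bounds for Coulomb energy under symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the smallest rearrangement invariant space containing the functions in $\dot H^s(\R^d)$ that have finite Coulomb energy and are invariant under a given closed subgroup of $O(d)$. For radial functions in $\R^3$ this gives a Lorentz bound at the endpoint $p=\frac{16s+2}{6s+1}$. We also answer two open questions, on borderline compactness and on non radial symmetries.
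\end{abstract}

This paper is about lower bounds for the Coulomb energy
$$D(\varphi)=\iint_{\R^d\times\R^d}\frac{|\varphi(x)|^q|\varphi(y)|^q}{|x-y|^{\lambda}}\,dxdy,\qquad \lambda=d-\alpha,$$
of symmetric functions with a given $\dot H^s$ norm. Throughout, $d\ge2$, $s>0$, $0<\alpha<d$ and $q\ge1$.

Without symmetry, $L^p$ lower bounds go back to Lions \cite{L2} and were extended in \cite{BFV,MMV,BGMMV}. For $d=3$, $\alpha=q=2$, Ruiz \cite{R} discovered that radial functions satisfy more of them: when $s=1$ one can take any $p\in(\frac{18}7,6]$. Bellazzini, Ghimenti and Ozawa \cite{BGO} obtained the range $p\in(\frac{16s+2}{6s+1},\frac6{3-2s}]$ for $\frac12<s<\frac32$, and showed that smaller exponents fail if $s\le1$. The exact radial range of Lebesgue exponents was then found by Mercuri, Moroz and Van Schaftingen \cite{MMV} for $s=1$, and by Bellazzini, Ghimenti, Mercuri, Moroz and Van Schaftingen \cite{BGMMV} for all $d,s,\alpha,q$. Mallick and Nguyen \cite{MN} treated $\dot W^{s,m}$ seminorms with $s\le 1$, which we do not consider. These papers show that the radial range is larger exactly when $\alpha>1$, and that its new endpoint is excluded apart from exceptional values of $q$.

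Our aim is to find what is true at that endpoint, and to do so for every symmetry group. In the setting of \cite{BGO} the answer is the Lorentz bound
\begin{equation}\label{eq:model}
\|\varphi\|_{L^{p,r}(\R^3)}\le C\|\varphi\|_{\dot H^s}^{\frac1{8s+1}}D(\varphi)^{\frac{2s}{8s+1}},\qquad p=\frac{16s+2}{6s+1},\quad r=\frac{16s+2}{4s+1}.
\end{equation}
It holds for radial $\varphi$ and every $s>0$, and for $s\neq\frac14$ the index $r$ cannot be lowered. For $s=1$ the space is $L^{18/7,18/5}$.

We will use the theorem of Lions and Peetre on spaces of means, see \cite{LP} and \cite[Theorem 3.12.1]{BL}.

\begin{thm}[Lions--Peetre]\label{thm:LP}
Let $X_0,X_1$ be Banach function spaces, $\nu_0,\nu_1>0$ and $1\le r_0,r_1<\infty$. If $f=\sum_{j\in\Z}f_j$ with $\|f_j\|_{X_0}\le2^{j\nu_0}x_j$ and $\|f_j\|_{X_1}\le2^{-j\nu_1}y_j$, then
$$\|f\|_{(X_0,X_1)_{\vartheta,r}}\le C\|x\|_{\ell^{r_0}}^{1-\vartheta}\|y\|_{\ell^{r_1}}^{\vartheta},\qquad \vartheta=\frac{\nu_0}{\nu_0+\nu_1},\quad\frac1r=\frac{1-\vartheta}{r_0}+\frac\vartheta{r_1}.$$
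\end{thm}

\begin{remark}\label{rem:env}
We recall a proof, since it rests on a standard device needed later. The \emph{envelope} of a sequence $c_j\ge0$ is $e_j=\sum_i2^{-\eps|i-j|}c_i$, with $\eps>0$ small. It majorizes $c$, satisfies $2^{-\eps}\le e_{j+1}/e_j\le2^\eps$, and is summable if $c$ is. Multiplying the two norms by constants, assume $\|x\|_{\ell^{r_0}}=\|y\|_{\ell^{r_1}}=1$. Let $e$ be the envelope of $x^{r_0}+y^{r_1}$, and put $A_j=2^{j\nu_0}e_j^{1/r_0}$, $B_j=2^{-j\nu_1}e_j^{1/r_1}$, $t_j=A_j/B_j$. The ratios $t_{j+1}/t_j$ lie between two constants larger than $1$. Splitting the sum at $j$ gives $t_j^{-\vartheta}K(t_j,f)\le CA_j^{1-\vartheta}B_j^\vartheta=Ce_j^{1/r}$, and the estimate follows.
\end{remark}

Let $G$ be a closed subgroup of $O(d)$. We denote by $\E_G$ the space of $G$-invariant measurable functions such that
$$\|\varphi\|_{\E}=\|\varphi\|_{\dot H^s}+D(\varphi)^{\frac1{2q}}<\infty,\qquad \|\varphi\|_{\dot H^s}=\big\||\xi|^s\hat\varphi\big\|_{L^2(\R^d\setminus\{0\})}.$$
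It is a Banach space \cite[Proposition 2.1]{BGMMV}. As in the Sobolev embeddings of Hebey and Vaugon \cite{HV}, the group enters only through
$$k=\min_{|x|=1}\dim Gx .$$
Radial functions correspond to $k=d-1$. We set
\begin{gather*}
n=\min\{\alpha,d-k\},\qquad\theta=\frac{2s}{2s+n},\qquad\delta=d+\alpha-q(d-2s),\\
a=\frac{n\lambda}{n\lambda+2qs(d-n)},\qquad b=\frac{s(d-n)}{n\lambda+2qs(d-n)},\\
\frac1p=\frac a2+\Big(2-\frac\lambda{d-n}\Big)b,\qquad\frac1r=\frac a2+b,\qquad\frac1{\bar r}=\frac a2+2b.
\end{gather*}
Thus $p=r=\frac{2(\alpha+2qs)}{\alpha+2s}$ if $k\le\lambda$, while $p<r$ if $k>\lambda$. One checks that
\begin{equation}\label{eq:id}
a+2qb=1,\qquad\frac1p=a\Big(\frac12-\frac sn\Big)+\frac{1-a}q=\frac12-\frac sd+\frac{b\delta}d.
\end{equation}
In particular $p=q$ if and only if $\frac1p=\frac12-\frac sn$. In that case $2<\bar r<q$ and $\delta<0$. We write $f^*$ for the decreasing rearrangement of $|f|$ on $(0,\infty)$, and $2^*=\frac{2d}{d-2s}$ if $s<\frac d2$, $2^*=\infty$ otherwise.

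\begin{thm}\label{thm:bound}
There is $C=C(d,s,\alpha,q,G)$ such that every $\varphi\in\E_G$ satisfies the following bounds.
\begin{itemize}
\item[(i)] If $\alpha<d-k$, then $\|\varphi\|_{L^p}\le C\|\varphi\|_{\dot H^s}^aD(\varphi)^b$.
\item[(ii)] If $\alpha=d-k$, $\delta\ne0$ and $\|\varphi\|_\E\le1$, then
$$\int_{\R^d}|\varphi|^p\big(1+\big|\log|\varphi|\big|\big)^\theta dx\le C.$$
\item[(iii)] If $\alpha>d-k$ and $p\ne q$, then $\|\varphi\|_{L^{p,r}}\le C\|\varphi\|_{\dot H^s}^aD(\varphi)^b$.
\item[(iv)] If $\alpha>d-k$ and $p=q$, then
$$\big\|\big(2^{i/q}\varphi^*(2^i)\big)_{i\in\Z}\big\|_{\ell^{\bar r,r}}\le C\|\varphi\|_{\dot H^s}^aD(\varphi)^b.$$
\end{itemize}
\end{thm}

Part (i) needs no symmetry and is due to \cite{BGMMV}; we include it for completeness. Part (iii) contains \eqref{eq:model}. Since $\bar r<q$, part (iv) is stronger than the $L^q$ bound known in the radial case \cite{BGMMV}.

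These bounds and the Sobolev embedding contain everything that can be said about the size of functions in $\E_G$. If $\delta\neq0$, let $Y$ be the set of measurable functions for which the left hand side of the relevant inequality in Theorem \ref{thm:bound} is finite. If $\delta=0$, let $Y$ be the set of all measurable functions. Let
$$X=\begin{cases}L^{2^*,2}&\text{if }s<\frac d2,\\ \big\{f:\int_0^1\big(\frac{f^*(t)}{1+|\log t|}\big)^2\frac{dt}t<\infty\big\}&\text{if }s=\frac d2,\\ L^\infty&\text{if }s>\frac d2.\end{cases}$$

\begin{thm}\label{thm:sharp}
A measurable function $f$ satisfies $f^*\le u^*$ for some $u\in\E_G$ if and only if $f\in X\cap Y$. Hence $X\cap Y$ is the smallest rearrangement invariant space containing $\E_G$.
\end{thm}

For Lebesgue spaces we deduce the following.

\begin{cor}\label{cor}
Let $\delta\ne0$ and $1\le m<\infty$. Then $\E_G\hookrightarrow L^m(\R^d)$ if and only if $m$ lies in the closed interval with endpoints $p$ and $2^*$, the value $m=p$ being excluded when $\alpha>d-k$ and $p\ne q$. For such $m$ and all $\varphi\in\E_G$,
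\begin{equation}\label{eq:scal}
\|\varphi\|_{L^m}\le C\|\varphi\|_{\dot H^s}^\beta D(\varphi)^{\frac{1-\beta}{2q}},\qquad\frac dm=\beta\,\frac{d-2s}2+(1-\beta)\frac{d+\alpha}{2q}.
\end{equation}
The embedding is compact if and only if $k\ge1$ and either $m$ is interior to the interval, or $m=p$ and $\alpha=d-k$. In that case the best constant in \eqref{eq:scal} is achieved in $\E_G$.
\end{cor}

This answers two questions from \cite[Section 1]{BGMMV}. The first, also raised in \cite{MMV}, is whether the radial endpoint embedding is compact when $\alpha=1$. It is, unless $\delta=0$, when dilations rule this out. The second is the conjecture that, for other symmetries, the range improves once $\alpha$ exceeds the number of variables on which the functions depend. The true threshold is $d-k$, the codimension of the \emph{smallest} orbit. So the conjecture holds when all nonzero orbits have the same dimension, and fails otherwise. For $O(d_1)\times O(d_2)$ acting on $\R^{d_1+d_2}$ the threshold is $\max\{d_1,d_2\}+1$. For axisymmetric functions in $\R^3$ there is no improvement for any $\alpha$.

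\section{Proof of Theorem \ref{thm:bound}}

Our starting point is a pointwise estimate of Hedberg type \cite{He}. A maximal function argument of this kind was used in \cite{MMV} for $s=1$ without symmetry. Here we also count the copies of a ball along an orbit.

\begin{lem}\label{lem:orbit}
There is $c>0$ such that, for $0<S\le t\le|x|$, the set $Gx\cap\overline{B(x,t)}$ contains at least $c(t/S)^k$ points at mutual distance at least $2S$.
\end{lem}
\begin{proof}
We may assume $k\ge1$ and $|x|=1$. Given a unit vector $x_0$, choose $A_1,\dots,A_k$ in the Lie algebra of $G$ with $A_1x_0,\dots,A_kx_0$ linearly independent. For $x$ near $x_0$, the maps $z\mapsto\exp(\sum z_iA_i)x$ are uniformly bi-Lipschitz on a fixed cube centered at $0\in\R^k$. Finitely many such neighborhoods cover the sphere. Now take the images of the points of $CS\Z^k\cap[-c't,c't]^k$, with $C$ large and $c'$ small.
\end{proof}

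For $\varphi\in\E_G$ we write $d\mu=|\varphi|^qdx$ and
$$U(x)=\int\frac{d\mu(y)}{|x-y|^\lambda}=\lambda\int_0^\infty\mu(B(x,t))\frac{dt}{t^{\lambda+1}},$$
so that $\int U\,d\mu=D(\varphi)$ and $\mu(B(x,t))^2\le(2t)^\lambda D(\varphi)$. Fix a radial function $\chi$ with $\hat\chi\in C_c^\infty$ and $\hat\chi=1$ near $0$, and let $P_S\varphi=S^{-d}\chi(\cdot/S)*\varphi$. By H\"older's inequality, for every $L$,
\begin{equation}\label{eq:tails}
|P_S\varphi(x)|^q\le C_LS^{-d}\sum_{j\ge0}2^{-jL}\mu(B(x,2^jS)).
\end{equation}
This and Plancherel's theorem give
\begin{equation}\label{eq:basic}
\|P_S\varphi\|_{L^\infty}^q\lesssim S^{-\frac{d+\alpha}2}D(\varphi)^{\frac12},\qquad\|\varphi-P_S\varphi\|_{L^2}\lesssim S^s\|\varphi\|_{\dot H^s}.
\end{equation}
Finally we set
$$\Psi(t)=\begin{cases}1&\text{if }k<\lambda,\\1+\log_+t&\text{if }k=\lambda,\\\max\{1,t\}^{k-\lambda}&\text{if }k>\lambda.\end{cases}$$

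\begin{prop}\label{prop:point}
Let $\varphi\in\E_G\setminus\{0\}$. There are measurable functions $g$ and $S>0$, with $\|g\|_{L^2}\lesssim\|\varphi\|_{\dot H^s}$, such that a.e. on $\{\varphi\ne0\}$
\begin{equation}\label{eq:point}
|\varphi|S^{-s}\lesssim g,\qquad|\varphi|^qS^\alpha\Psi(|x|/S)\lesssim U,\qquad|\varphi|^qS^{\frac{d+\alpha}2}\lesssim D(\varphi)^{\frac12}.
\end{equation}
\end{prop}
\begin{proof}
Let $F\in L^2$ be given by $\hat F=|\xi|^s\hat\varphi$, and let $g$ be its Hardy--Littlewood maximal function. By \eqref{eq:basic} we have $F\ne0$, so $g>0$. Now $P_{t/2}\varphi-P_t\varphi=t^{s-d}\zeta(\cdot/t)*F$ for a fixed Schwartz function $\zeta$. Summing over $t=2^{-j}S$, $j\ge0$, we get at every Lebesgue point of $\varphi$
$$|\varphi(x)-P_S\varphi(x)|\le C_0S^sg(x)\qquad\text{for all }S>0.$$
Define $S(x)$ by $C_0S(x)^sg(x)=\frac12|\varphi(x)|$. Then the first inequality in \eqref{eq:point} holds. Moreover $|\varphi(x)|\le2|P_{S(x)}\varphi(x)|$, so the third one follows from \eqref{eq:basic}.

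Since $\mu$ is invariant, Lemma \ref{lem:orbit} gives $\mu(B(x,2t))\ge c(t/S)^k\mu(B(x,S))$ for $S\le t\le|x|$. Integrating in $t$, and using also $U(x)\ge S^{-\lambda}\mu(B(x,S))$, we obtain
$$U(x)\gtrsim S^{-\lambda}\mu(B(x,S))\,\Psi(|x|/S)\qquad\text{for all }S>0.$$
We insert this in \eqref{eq:tails}, with $L>\lambda+k$, and use $\Psi(2t)\le2^k\Psi(t)$. The result is $|P_S\varphi(x)|^q\lesssim S^{-\alpha}U(x)/\Psi(|x|/S)$, which gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Put $p_1=2(1-\theta)+2q\theta=\frac{2(n+2qs)}{n+2s}$. Let $W(x)=\Psi(|x|/S(x))$ if $k\le\lambda$, and $W(x)=|x|^{k-\lambda}$ if $k>\lambda$. In both cases $S^\alpha\Psi(|x|/S)\ge S^nW$. Since $2s(1-\theta)=n\theta$, Proposition \ref{prop:point} gives $|\varphi|^{p_1}W^\theta\lesssim g^{2(1-\theta)}(|\varphi|^qU)^\theta$. Hence
\begin{equation}\label{eq:weight}
\int|\varphi|^{p_1}W^\theta dx\lesssim\|\varphi\|_{\dot H^s}^{2(1-\theta)}D(\varphi)^\theta.
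\end{equation}
If $k\le\lambda$, then $p_1=p$, $2(1-\theta)=pa$ and $\theta=pb$. This proves (i).

\smallskip
\emph{Proof of (ii).} Let $E_i=\{2^i<|\varphi|\le2^{i+1}\}$ and $E_i'=\{x\in E_i:|x|\le2^{\eps|i|}S(x)\}$. On $E_i\setminus E_i'$ we have $W\gtrsim1+\eps|i|$, so \eqref{eq:weight} controls the integral over the union of these sets. On $E_i$, \eqref{eq:point} gives $S\lesssim2^{-2qi/(d+\alpha)}$ and then $g^2\gtrsim2^{ip_2}$, where $p_2=2+\frac{4qs}{d+\alpha}$. Therefore, with $p_0=\frac{2qd}{d+\alpha}$,
$$|E_i'|\lesssim\min\big\{2^{-ip_0+\eps d|i|},\,2^{-ip_2}\big\}.$$
We have $p=\theta p_0+(1-\theta)p_2$ and $p_2-p_0=\frac{2\delta}{d+\alpha}\ne0$. So $p$ lies strictly between $p_0$ and $p_2$, and $\sum_i2^{ip}(1+|i|)^\theta|E_i'|\lesssim1$ for small $\eps$.

\smallskip
\emph{Proof of (iii).} Let $\Omega_j=\{2^j\le|x|<2^{j+1}\}$ and $\varphi_j=\varphi1_{\Omega_j}$. Restricting the double integral to the sets $\Omega_j\times\Omega_j$, we get a dyadic form of the weighted bound of Ruiz \cite{R}:
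\begin{equation}\label{eq:ruiz}
\|\varphi_j\|_{L^q}=2^{\frac{j\lambda}{2q}}x_j,\qquad\|x\|_{\ell^{2q}}^{2q}\lesssim D(\varphi).
\end{equation}
By \eqref{eq:weight},
$$\|\varphi_j\|_{L^{p_1}}=2^{-\frac{js(k-\lambda)}{n+2qs}}y_j,\qquad\|y\|_{\ell^{p_1}}^{p_1}\lesssim\|\varphi\|_{\dot H^s}^{2(1-\theta)}D(\varphi)^\theta.$$
We apply Theorem \ref{thm:LP} to the couple $(L^q,L^{p_1})$. Here $\vartheta=\frac{\lambda(n+2qs)}{n\lambda+2qsk}$, and
$$\frac{1-\vartheta}q+\frac\vartheta{p_1}=\frac1p,\qquad\frac{1-\vartheta}{2q}+\frac\vartheta{p_1}=\frac1r,\qquad\frac{2(1-\theta)\vartheta}{p_1}=a,\qquad\frac{1-\vartheta}{2q}+\frac{\theta\vartheta}{p_1}=b.$$
As $p\ne q$, we have $p_1\ne q$, so $(L^q,L^{p_1})_{\vartheta,r}=L^{p,r}$. This proves (iii).

\smallskip
\emph{Proof of (iv).} Now $\frac1q=\frac12-\frac sn$ and $n=d-k$. We claim that
\begin{equation}\label{eq:claim}
\|\varphi_j\|_{L^{q,2}}=2^{-jks/n}y_j,\qquad\|y\|_{\ell^2}\lesssim\|\varphi\|_{\dot H^s}.
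\end{equation}
Let $w_l=P_{2^{l-1}}\varphi-P_{2^l}\varphi$. Then $\varphi=\sum_lw_l$ a.e. and $\sum_l2^{-2ls}\|w_l\|_{L^2}^2\lesssim\|\varphi\|_{\dot H^s}^2$. Put
$$H_l(x)=2^{-ld}\int\frac{|w_l(y)|^2\,dy}{(1+2^{-l}|x-y|)^{d+1}},\qquad z_{jl}^2=2^{-2ls}\int_{\Omega_{j-1}\cup\Omega_j\cup\Omega_{j+1}}H_l\,dx,$$
so that $\sum_{j,l}z_{jl}^2\lesssim\|\varphi\|_{\dot H^s}^2$. Since $\hat w_l$ is supported in $\{|\xi|\lesssim2^{-l}\}$, we have $|w_l|^2\lesssim H_l$. The function $H_l$ is invariant, and its values on any ball of radius $2^l$ are comparable. If $x\in\Omega_j$ and $l\le j-2$, the $2^l$-neighborhood of $Gx$ has measure $\gtrsim2^{jk+ln}$ by Lemma \ref{lem:orbit}. Hence, for $l\le j-2$,
$$\|w_l\|_{L^2(\Omega_j)}\lesssim2^{ls}z_{jl},\qquad\|w_l\|_{L^\infty(\Omega_j)}\lesssim2^{-jk/2}2^{-l(\frac n2-s)}z_{jl}.$$
Theorem \ref{thm:LP} and the identity $(L^2,L^\infty)_{2s/n,2}=L^{q,2}$ give
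$$\Big\|\sum_{l\le j-2}w_l\Big\|_{L^{q,2}(\Omega_j)}\lesssim2^{-jks/n}\Big(\sum_lz_{jl}^2\Big)^{\frac12}.$$
For the other terms, Bernstein's inequality and $\frac dq-\frac d2+s=-\frac{ks}n$ give
$$\Big\|\sum_{l>j-2}w_l\Big\|_{L^{q,2}(\Omega_j)}\lesssim2^{-jks/n}\sum_{l>j-2}2^{-(l-j)(\frac d2-s)}\,2^{-ls}\|w_l\|_{L^2}.$$
Since $s<\frac d2$, Young's inequality completes the proof of \eqref{eq:claim}.

The map $Tf=\big(2^{\frac iq-i}\int_0^{2^i}f^*\big)_{i\in\Z}$ is countably subadditive and majorizes $(2^{i/q}f^*(2^i))_i$. By Hardy's inequality it is bounded from $L^q$ to $\ell^q$ and from $L^{q,2}$ to $\ell^2$. We apply Theorem \ref{thm:LP} to $\sum_jT\varphi_j\ge T\varphi$, using \eqref{eq:ruiz} and \eqref{eq:claim}. Here $\vartheta=a$, $\frac{1-a}{2q}+\frac a2=\frac1r$ and $(\ell^q,\ell^2)_{a,r}=\ell^{\bar r,r}$. This gives (iv).
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

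We build $u$ by superposing bumps supported on thin tubes around a smallest orbit. For radial functions these are the shells used in \cite{R,BGO,MMV,BGMMV}. The new point is to fit the tubes to an arbitrary prescribed rearrangement.

Let $|x_0|=1$ and $\dim Gx_0=k$. If $k\ge\lambda$, put $Z=Gx_0$ and $\kappa=k$. If $k<\lambda$, choose $\kappa\in(k,\min\{k+1,\lambda\})$ with $\frac1p\ne\frac12-\frac s{d-\kappa}$. Then put $Z=\{tz:t\in\mathcal C,\ z\in Gx_0\}$, where $\mathcal C\subset[1,2]$ is a self-similar Cantor set of dimension $\kappa-k$. In both cases $Z$ is compact, invariant and Ahlfors regular of dimension $\kappa>0$.

For $6S\le R$ let $T(R,S)=\{x:\operatorname{dist}(x,RZ)<S\}$ and $V=R^\kappa S^{d-\kappa}$. By regularity,
$$|T(R,S)|\simeq|T(R,3S)|\simeq V,\qquad|T(R,3S)\cap B(x,t)|\lesssim t^\kappa S^{d-\kappa}\quad(t\ge S).$$
Hence, for every $x$,
\begin{equation}\label{eq:pot}
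\int_{T(R,3S)}\frac{dy}{|x-y|^\lambda}\lesssim S^\alpha+S^{d-\kappa}\int_S^Rt^{\kappa-\lambda}\frac{dt}t+VR^{-\lambda}\lesssim S^\alpha\Psi(R/S).
\end{equation}
Mollifying $1_{T(R,2S)}$ radially at scale $S$ gives an invariant function $0\le\psi_{R,S}\le1$. It equals $1$ on $T(R,S)$, vanishes outside $T(R,3S)$, and satisfies $|\nabla^N\psi_{R,S}|\lesssim S^{-N}$. To the function $h\psi_{R,S}$ we attach the numbers
$$A=h^2VS^{-2s},\qquad B=h^{2q}VS^\alpha\Psi(R/S),\qquad M=h^qV.$$
We have $M^2R^{-\lambda}\le B$, with equality if $k>\lambda$. The definition of the exponents gives
\begin{equation}\label{eq:AB}
A^{\frac a2}B^b=hV^{\frac1p}\quad\text{if }k\ne\lambda,\qquad A^{\frac a2}B^b=hV^{\frac1p}\Psi(R/S)^b\quad\text{if }k=\lambda.
\end{equation}
The Sobolev norm of a sum of bumps is estimated in Lemma \ref{lem:Hs}, after the proof. We call a positive sequence \emph{lacunary} if its consecutive ratios are all $\ge c$, or all $\le1/c$, for some $c>1$.

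\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We have $\E_G\subset Y$ by Theorem \ref{thm:bound}. If $s<\frac d2$, then \eqref{eq:basic} shows that $\varphi\in\E_G$ is the Riesz potential of order $s$ of an $L^2$ function, so $\varphi\in L^{2^*,2}$ by \cite{O}. If $s\ge\frac d2$, then $\varphi=P_1\varphi+(\varphi-P_1\varphi)\in L^\infty+H^s$, and $H^s\subset X$; see \cite{BW,Ha} for $s=\frac d2$. This proves necessity.

Conversely, let $0\ne f\in X\cap Y$. Assume first $\delta\ne0$, and put $\sigma=\operatorname{sign}\delta$ and $V_i=2^{\sigma i}$. In Steps 1--3 we find $i_0$ and a function
$$u=\sum_{i\ge i_0}h_i\psi_{R_i,S_i}\in\E_G,\qquad h_i\ge f^*(V_i),\qquad R_i^\kappa S_i^{d-\kappa}\simeq V_i.$$
After a fixed dilation, such a $u$ satisfies $u^*\ge f^*$ on $[V_i,2V_i)$ for every $i\ge i_0$. Step 4 deals with the remaining values of $t$, and with $\delta=0$.

The sequence $h_i$ will always be lacunary. Thus $u^q\lesssim\sum_ih_i^q1_{T(R_i,3S_i)}$, and
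$$D(u)\lesssim\sum_{i,j}I_{ij},\qquad I_{ij}=h_i^qh_j^q\int_{T(R_i,3S_i)}\int_{T(R_j,3S_j)}\frac{dxdy}{|x-y|^\lambda}.$$
By \eqref{eq:pot},
\begin{equation}\label{eq:Iij}
I_{ij}\lesssim M_jB_i/M_i .
\end{equation}
We will also ensure that $R_i$ is lacunary, or that each dyadic interval contains boundedly many $S_i$. Then Lemma \ref{lem:Hs} shows that $u\in\E_G$ as soon as $\sum A_i$ and $\sum I_{ij}$ are finite.

\smallskip
\emph{Step 1: $k<\lambda$, or $p\ne q$.} Let $L_i=i^\theta$ if $k=\lambda$, and $L_i=1$ otherwise. The sequence $L_i(V_i^{1/p}f^*(V_i))^r$, $i\ge1$, is summable. This is clear if $k\ne\lambda$. If $k=\lambda$, then $r=p$, and the indices with $V_if^*(V_i)^p\le2^{-i/2}$ give a finite sum. For the other large indices $2^{-i/2}<V_if^*(V_i)^p\le\|f\|_{L^p}^p$. So $|\log f^*(V_i)|\simeq i$ for them, and we use $f\in Y$.

Let $e_i$ be the envelope of this sequence (Remark \ref{rem:env}). Define $h_i,S_i,R_i$ by
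\begin{equation}\label{eq:choice}
h_i=V_i^{-\frac1p}(e_i/L_i)^{\frac1r},\qquad h_i^2V_iS_i^{-2s}=e_i,\qquad R_i^\kappa S_i^{d-\kappa}=V_i.
\end{equation}
Then $h_i\ge f^*(V_i)$ and $A_i=e_i$. We use \eqref{eq:id} and disregard factors whose consecutive ratios are $2^{O(\eps)}$ for large $i$. Then $h_i$, $S_i$, $(R_i/S_i)^\kappa$ and $R_i^\kappa$ are the powers of $V_i$ with exponents
$$-\frac1p,\qquad\frac1s\Big(\frac12-\frac1p\Big),\qquad\frac{b\delta}s,\qquad\omega=1-\frac{d-\kappa}s\Big(\frac12-\frac1p\Big).$$
For $\eps$ small and $i\ge i_0$ large it follows that $h_i$ is lacunary, $R_i\ge6S_i$ and $\log(R_i/S_i)\simeq i$. Now \eqref{eq:AB} gives $B_i\simeq e_i$; when $k=\lambda$ we use here that $\theta=pb$.

In the present step $\omega\ne0$. This holds by the choice of $\kappa$ if $k<\lambda$, and by \eqref{eq:id} otherwise. So $R_i$ is lacunary. For $|i-j|$ larger than a constant, the two tubes are at distance $\gtrsim\max\{R_i,R_j\}$, and
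$$I_{ij}\lesssim\frac{M_iM_j}{\max\{R_i,R_j\}^\lambda}\lesssim(e_ie_j)^{\frac12}\Big(\frac{\min\{R_i,R_j\}}{\max\{R_i,R_j\}}\Big)^{\frac\lambda2}.$$
For the other pairs $M_i\simeq M_j$, and \eqref{eq:Iij} gives $I_{ij}\lesssim e_i$. Therefore $\sum I_{ij}\lesssim\sum e_i<\infty$.

\smallskip
\emph{Step 2: $k=\lambda$ and $p=q$.} We keep the choice \eqref{eq:choice}. Now $S_i$ is lacunary because $p>2$. However $\omega=0$, so many tubes may have comparable radii. To separate them we replace $R_i$ by $\tau_iR_i$, where the $\tau_i$ are independent and uniformly distributed in $[1,2]$. This changes $V_i,A_i,B_i,M_i$ by bounded factors only.

The set $T(\tau R,3S)\cap B(x,t)$ is empty unless $||x|-\tau R|<t+3S$. For $t\ge S$ this event has probability $\lesssim t/R$. Averaging thus removes the logarithm from \eqref{eq:pot}:
$$\mathbb E\int_{T(\tau R,3S)}\frac{dy}{|x-y|^\lambda}\lesssim S^\alpha+S^\alpha\int_S^R\frac{dt}R+VR^{-\lambda}\lesssim VR^{-\lambda}.$$
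Hence $\mathbb E\,I_{ij}\lesssim M_jM_iR_i^{-\lambda}$ for $i\ne j$. We have $M_i=e_ii^{-\theta}$ and $iM_i^2R_i^{-\lambda}\simeq B_i\simeq e_i$, so $M_iR_i^{-\lambda}\simeq i^{\theta-1}$. It follows that
$$\mathbb E\sum_{i,j}I_{ij}\lesssim\sum_je_j+\sum_jM_j\sum_{i<j}i^{\theta-1}\lesssim\sum_je_j<\infty,$$
and we fix a realization for which the sum is finite.

\smallskip
\emph{Step 3: $k>\lambda$ and $p=q$.} Here $V_i=2^{-i}$. Let $\gamma_i$ be the envelope of $(V_i^{1/q}f^*(V_i))_{i\ge1}$. It belongs to $\ell^{\bar r,r}$, because shifts are uniformly bounded on this normable space. Let $J_l=\{i:2^{-l-1}<\gamma_i\le2^{-l}\}$. Then $(2^{-l}(\#J_l)^{1/\bar r})^r$ is summable in $l$, and we let $e_l$ be its envelope. Define $N_l\ge\#J_l$ and $\rho_l$ by
$$2^{-l}N_l^{1/\bar r}=e_l^{1/r},\qquad N_l2^{-2l}\rho_l^{2ks/n}=e_l.$$
Since $aks/n=b\lambda$ and $a+2qb=1$, these relations imply
\begin{equation}\label{eq:group}
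(N_l2^{-lq})^2\rho_l^{-\lambda}=e_l.
\end{equation}
Moreover $(\rho_{l+1}/\rho_l)^{2ks/n}=2^{2-\bar r+O(\eps)}$ and $\bar r>2$, so $\rho_l$ is lacunary. For $i\in J_l$ set
$$h_i=\gamma_iV_i^{-1/q},\qquad R_i=\rho_l,\qquad S_i^n=V_iR_i^{-k}.$$
The slow variation of $\gamma_i$ gives $|\log(R_i/R_j)|\le C(1+\eps|i-j|)$, with $C$ independent of $\eps$. So, for small $\eps$, we have $S_i/R_i\to0$, each dyadic interval contains boundedly many $S_i$, and $h_i$ is lacunary.

Now $A_i=\gamma_i^2R_i^{2ks/n}$, whence $\sum_{i\in J_l}A_i\le e_l$. Also $M_i=\gamma_i^q$, and \eqref{eq:Iij} together with $I_{ij}=I_{ji}$ gives $I_{ij}\lesssim M_iM_j\max\{R_i,R_j\}^{-\lambda}$. By \eqref{eq:group},
$$\sum_{i,j}I_{ij}\lesssim\sum_{l,l'}(e_le_{l'})^{\frac12}\Big(\frac{\min\{\rho_l,\rho_{l'}\}}{\max\{\rho_l,\rho_{l'}\}}\Big)^{\frac\lambda2}\lesssim\sum_le_l<\infty.$$

\smallskip
\emph{Step 4: the Sobolev end.} It remains to find $0\le w\in\E_G$ with $w^*\ge f^*$ on $(0,2^{i_0}]$ if $\delta>0$, on $[2^{-i_0},\infty)$ if $\delta<0$, and on $(0,\infty)$ if $\delta=0$. The sum of $w$ and the function found above (if $\delta\neq0$) is then the required function. Let $\eta\ge0$ be a radial test function equal to $1$ on the centered ball of volume $2$, and let $\eta_i=\eta(2^{-i/d}\cdot)$.

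If $s<\frac d2$, take $w=\sum f^*(2^i)\eta_i$, where the sum is over $i\le i_0$, over $i\ge-i_0$, or over $\Z$, respectively. By Lemma \ref{lem:Hs}, the partial sums have $\dot H^s$ norm $\lesssim\|f\|_{L^{2^*,2}}$, so $w\in L^{2^*}$. If $\delta>0$, then $w$ has compact support and $\frac{2qd}{d+\alpha}<2^*$. If $\delta<0$, then $w$ is bounded and $\frac{2qd}{d+\alpha}>2^*$. If $\delta=0$, the two exponents coincide. In each case $w\in L^{\frac{2qd}{d+\alpha}}$, and $D(w)<\infty$ by the Hardy--Littlewood--Sobolev inequality.

If $s>\frac d2$, a multiple of $\eta_{i_0}$ will do. If $s=\frac d2$, take a large multiple of $\eta_{i_0}+\sum_{j\ge1}j^{-1}f^*(2^{-2j})\eta_{-j}$. The coefficients are square summable since $f\in X$, so Lemma \ref{lem:Hs} applies. The function has compact support and grows at most logarithmically at $0$, so $D(w)<\infty$. Finally $\sum_{i/2\le j\le i}j^{-1}f^*(2^{-2j})\gtrsim f^*(2^{-i})$ for $i\ge1$, which gives $w^*\ge f^*$ on $(0,2^{i_0}]$.
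\end{proof}

\begin{lem}\label{lem:Hs}
Let $N>s$ be an integer, $u_i\in C_c^\infty(\R^d)$ and $S_i>0$. Assume that, uniformly in $l\in\Z$, the supports of the $u_i$ with $2^l\le S_i<2^{l+1}$ have bounded overlap. Then every finite sum satisfies
$$\Big\|\sum_iu_i\Big\|_{\dot H^s}^2\lesssim\sum_iS_i^{-2s}\big(\|u_i\|_{L^2}^2+S_i^{2N}\|\nabla^Nu_i\|_{L^2}^2\big).$$
The same bound holds for an infinite sum $u$ if $u_i\ge0$ and $D(u)<\infty$.
\end{lem}
\begin{proof}
Let $v_l$ be the sum of the $u_i$ with $2^l\le S_i<2^{l+1}$, and let $\omega_l(\xi)=2^{-2ls}(1+|2^l\xi|^{2N})$. Since $\sum_l\omega_l(\xi)^{-1}\lesssim|\xi|^{-2s}$, the Cauchy--Schwarz inequality gives
$$|\xi|^{2s}\Big|\sum_l\hat v_l(\xi)\Big|^2\lesssim\sum_l\omega_l(\xi)|\hat v_l(\xi)|^2.$$
We integrate, and use Plancherel's theorem and the bounded overlap. In the last assertion the partial sums converge to $u$ in $\mathcal S'$ by dominated convergence, and the bound passes to the limit.
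\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm:sharp} and the closed graph theorem, $\E_G\hookrightarrow L^m$ if and only if $X\cap Y\subset L^m$. This inclusion holds in the stated range, since $Y\subset L^{p,\infty}$ always, and $Y\subset L^p$ except in case (iii) of Theorem \ref{thm:bound}. Outside the closed interval it fails: take $f^*(t)=t^{-1/m}$ near $\infty$ if $m$ is too small, or near $0$ if $m$ is too large. For $m=p$ in case (iii), where $p<r$, take $f^*(t)=(t|\log t|)^{-1/p}$ near $\infty$ if $\delta>0$, or near $0$ if $\delta<0$. As $\delta\ne0$, a dilation and a multiplication by a constant reduce any $\varphi\ne0$ to the case $\|\varphi\|_{\dot H^s}=D(\varphi)=1$. This gives \eqref{eq:scal}.

Let $k\ge1$ and let $\varphi_\nu$ be bounded in $\E_G$. Lemma \ref{lem:orbit} gives $\gtrsim(|x|/t)^k$ disjoint copies of $B(x,t)$ when $t\le|x|$. Hence
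$$\mu(B(x,t))^2\lesssim(t/|x|)^kt^\lambda D(\varphi)\qquad\text{for all }t>0.$$
By \eqref{eq:tails}, and its analogue for the gradient, for fixed $S$ the functions $P_S\varphi_\nu$ are bounded, equi-Lipschitz, and tend to $0$ at infinity uniformly in $\nu$. So they are precompact in $L^\infty$. By \eqref{eq:basic} and a diagonal argument, a subsequence of $\varphi_\nu$ is Cauchy in measure on $\R^d$.

Suppose that $m$ is interior, or that $m=p$ and $\alpha=d-k$. Then the differences $v=\varphi_\nu-\varphi_{\nu'}$ satisfy $\int\Phi(|v|)\le C$, with $\Phi(t)/t^m\to\infty$ as $t\to0$ and as $t\to\infty$. In the first case this follows from the embeddings with neighboring exponents, and in the second from Theorem \ref{thm:bound}(ii). Thus
$$\int|v|^m\le o(1)+H^m|\{|v|>1/H\}|,$$
where $o(1)\to0$ as $H\to\infty$, uniformly in $\nu,\nu'$. So the subsequence converges in $L^m$.

In the other cases in which the embedding holds, there is a bounded sequence in $\E_G$ that tends to $0$ locally in measure but not in $L^m$. If $k=0$, take $\sum_{y\in Gx_0}\eta(\cdot-\nu y)$. If $m=2^*$, take $2^{-i/2^*}\eta_i$ with $i\to-\sigma\infty$. If $m=p$ and $k\ne\lambda$, take $h_i\psi_{R_i,S_i}$ given by \eqref{eq:choice} with $e_i=1$.

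Finally, assume that the embedding is compact, so that $0<\beta<1$. Take an optimizing sequence for \eqref{eq:scal} with $\|\varphi_\nu\|_{\dot H^s}=D(\varphi_\nu)=1$. A subsequence converges in $L^m$ and a.e. to an invariant function $\varphi$. Weak lower semicontinuity and Fatou's lemma give $\|\varphi\|_{\dot H^s}\le1$ and $D(\varphi)\le1$, so $\varphi$ is an optimizer.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BFV} J. Bellazzini, R. L. Frank, N. Visciglia, \emph{Maximizers for Gagliardo--Nirenberg inequalities and related non-local problems}, Math. Ann. 360 (2014), 653--673.
\bibitem{BGMMV} J. Bellazzini, M. Ghimenti, C. Mercuri, V. Moroz, J. Van Schaftingen, \emph{Sharp Gagliardo--Nirenberg inequalities in fractional Coulomb--Sobolev spaces}, Trans. Amer. Math. Soc. 370 (2018), 8285--8310.
\bibitem{BGO} J. Bellazzini, M. Ghimenti, T. Ozawa, \emph{Sharp lower bounds for Coulomb energy}, Math. Res. Lett. 23 (2016), 621--632; arXiv:1410.0598.
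\bibitem{BL} J. Bergh, J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.
\bibitem{BW} H. Brezis, S. Wainger, \emph{A note on limiting cases of Sobolev embeddings and convolution inequalities}, Comm. Partial Differential Equations 5 (1980), 773--789.
\bibitem{Ha} K. Hansson, \emph{Imbedding theorems of Sobolev type in potential theory}, Math. Scand. 45 (1979), 77--102.
\bibitem{HV} E. Hebey, M. Vaugon, \emph{Sobolev spaces in the presence of symmetries}, J. Math. Pures Appl. 76 (1997), 859--881.
\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.
\bibitem{LP} J.-L. Lions, J. Peetre, \emph{Sur une classe d'espaces d'interpolation}, Publ. Math. IH\'ES 19 (1964), 5--68.
\bibitem{L2} P.-L. Lions, \emph{Solutions of Hartree--Fock equations for Coulomb systems}, Comm. Math. Phys. 109 (1987), 33--97.
\bibitem{MN} A. Mallick, H.-M. Nguyen, \emph{Gagliardo--Nirenberg inequalities in fractional Coulomb--Sobolev spaces for radial functions}, arXiv:2406.06926.
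\bibitem{MMV} C. Mercuri, V. Moroz, J. Van Schaftingen, \emph{Groundstates and radial solutions to nonlinear Schr\"odinger--Poisson--Slater equations at the critical frequency}, Calc. Var. Partial Differential Equations 55 (2016), Art. 146.
\bibitem{O} R. O'Neil, \emph{Convolution operators and $L(p,q)$ spaces}, Duke Math. J. 30 (1963), 129--142.
\bibitem{R} D. Ruiz, \emph{On the Schr\"odinger--Poisson--Slater system: behavior of minimizers, radial and nonradial cases}, Arch. Ration. Mech. Anal. 198 (2010), 349--368.
\end{thebibliography}

\end{document}
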